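\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ka}{\mathbf{k}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\VN}{\mathfrak{VN}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Jor}{\mathcal{J}\mathrm{or}}
\newcommand{\JorN}{\mathcal{J}\mathrm{orN}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\den}{den}

\begin{document}

\title{Dimension and irreducible components\\ of arbitrary varieties of algebras}
\author{Claude}
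\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the variety of $n$-dimensional algebras satisfying an arbitrary finite set of identities, and its subvariety of nilpotent algebras, in characteristic zero or larger than the degrees of the identities. Every irreducible component turns out to be a union of linear subspaces of codimension at most $n^{5/2+o(1)}$. There are at most $\exp(n^{5/2+o(1)})$ components, and the dimension is $\gamma n^3+O(n^{5/2+o(1)})$, with $\gamma$ given by a combinatorial formula. The variety of Jordan algebras has $\exp(n^{5/2+o(1)})$ components, so the exponent $5/2$ in the count cannot be lowered.
\end{abstract}

\section{Introduction}

Let $\ka$ be an algebraically closed field and let $\VV$ be a class of $\ka$-algebras defined by polynomial identities, for instance the class of Jordan algebras. The multiplications on an $n$-dimensional space $V$ which satisfy these identities form a closed subset $\VV_n$ of the $n^3$-dimensional space $\Hom(V\otimes V,V)$. The nilpotent ones form a closed subset $\VN_n$. For Jordan algebras we write $\Jor_n$ and $\JorN_n$. The orbits of $G=\GL(V)$ are the isomorphism classes, and an algebra with an open orbit is called rigid. Geometric classification asks how many irreducible components these varieties have, how large they are, and what they look like.

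For associative algebras, F.~Flanigan \cite{Flanigan} found in 1968 a component containing no rigid algebra, and G.~Mazzola \cite{Mazzola} described the unital case in dimension five. Since then the problem has been studied for dozens of classes; it is Problem~1 of the survey \cite{survey}. Nearly all of these results concern a small fixed $n$ and start from a list of all algebras of that dimension.

For large $n$ no list is available, and the known results go back to the enumeration of $p$-groups by G.~Higman \cite{Higman} and C.~Sims \cite{Sims}. In 1987 Yu.~Neretin \cite{Neretin} proved that the dimension is $\frac{2}{27}n^3+O(n^{8/3})$ for Lie algebras and for commutative associative algebras, and $\frac4{27}n^3+O(n^{8/3})$ for associative algebras; see also \cite{Poonen}. In the counting problems for groups and rings the error term was lowered to $O(n^{5/2})$ \cite{BNV,BM}. Recently Y.~Li and Y.~Qiao \cite{LQ} determined the quadratic term for $p$-groups and announced it for rings. These proofs depend on the structure theory of the class in question.

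For Jordan algebras, I.~Kashuba and M.\,E.~Martin found the ten components of $\Jor_4$ \cite{KM4} and the five components of $\JorN_5$ \cite{KM5}. All degenerations in these two varieties were described in \cite{BKPSV}. I.~Kashuba and I.~Shestakov \cite{KS} estimated the dimension for alternative and Jordan algebras, with leading term $n^3/(6\sqrt3)$ in the Jordan case. For the number of components of $\Jor_n$ we know of no earlier upper bound better than the bound $\exp(O(n^3))$ given by B\'ezout's theorem.

In this paper we treat all classes at once. Suppose that $\VV$ is defined by identities of degree at most $d$, and that the characteristic is $0$ or larger than $d$. We prove the following for both $\VV_n$ and $\VN_n$ (Theorem~\ref{thm:main}).
\begin{itemize}
\item Every component is a union of linear subspaces whose codimension in that component is $O(n^{5/2}\log^{d-2}n)$.
\item There are at most $\exp(O(n^{5/2}\log^{d-1}n))$ components.
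\item The dimension is $\gamma n^3+O(n^{5/2}\log^{d-2}n)$, where $\gamma$ solves a combinatorial extremal problem. For $\VV_n$ this problem is finite and $\gamma$ is an algebraic number.
\end{itemize}
A Higman--Sims theorem for the finite algebras of $\VV$ follows. We also show that $\Jor_n$ has $\exp(n^{5/2+o(1)})$ components (Theorem~\ref{thm:jordan}). We do not know whether the logarithms are needed, or whether $\JorN_n$ has as many components as $\Jor_n$.

No structure theory enters the upper bounds. We record the values of about $n^{3/2}$ products of generic vectors, and show that this turns the identities into linear equations. The idea that a few elements control a multiplication is due to Sims. Lemma~\ref{lem:cross} is a form of the Borel-fixedness of generic initial spaces \cite{BS}, close to the cone-closed bases of \cite{AFGS}. The proof of Lemma~\ref{lem:step} adjoins a derivative of the equations, as in the deflation method \cite{LVZ}, and uses a multilinear version of an argument of Flanders \cite{Flanders}. Borel-fixed linear subspaces are used as in \cite{DKK}, and the merging of labels in Lemma~\ref{lem:pattern} resembles tree duality \cite{NT}. The lower bound uses Behrend's sets \cite{Behrend} in the manner of Ruzsa and Szemer\'edi \cite{RS}.

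Section~\ref{sec:basic} fixes the notation and interprets identities as trees. In Section~\ref{sec:affine} we construct, through any given algebra, an affine space of algebras depending on few parameters. Section~\ref{sec:patterns} finds the largest linear families and works out examples. The main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:jordan} is devoted to $\Jor_n$.

\section{Varieties of algebras: basic concepts, identities as trees}\label{sec:basic}

Throughout, $\VV$ is a nonzero variety defined by identities of degree at most $d$, where $d\ge2$, and the characteristic of $\ka$ is $0$ or larger than $d$. After linearization we may assume that the defining identities are multilinear, have degrees between $2$ and $d$, and are linearly independent. Their number is then bounded in terms of $d$. In Sections~\ref{sec:basic}--\ref{sec:main} all implied constants depend on $d$ only, and $n\ge2$.

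Put $[n]=\{1,\dots,n\}$ and $\M=\Hom(V\otimes V,V)$. Fix a basis $e_1,\dots,e_n$ of $V$. The structure constants $c_{ij}^l$ are the coordinates on $\M$ with respect to the basis $E_{ij}^l=e_i^*\otimes e_j^*\otimes e_l$. Let $B\subset G$ be the stabilizer of the flag of subspaces $\langle e_l,\dots,e_n\rangle$, and let
\[
\U=\{\mu\in\M\mid c_{ij}^l=0\text{ unless }l>i\text{ and }l>j\}.
\]
Every algebra in $\U$ is nilpotent. Conversely, refining the chain of powers of a nilpotent algebra to a full flag moves it into $\U$. Hence $\VN_n=G\cdot(\VV_n\cap\U)$.

We use B\'ezout's inequality in the following form \cite{Heintz}: a subset of $P$-dimensional affine space defined by any number of polynomials of degree at most $\Delta\ge1$ has at most $\Delta^P$ irreducible components.

\subsection{Trees and branches}

Identify $V^*$ with $V$ by means of the basis. An element $\mu\in\M$ becomes the trilinear form $\langle x_0,\mu(x_1,x_2)\rangle$, and filling any two of its three slots gives a vector.

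A multilinear monomial of degree $r$, paired with $x_0$, is a tree with leaves $0,\dots,r$ and $r-1$ inner vertices. The three edges at each inner vertex are assigned to the three slots. If the inner vertices are labelled by elements of $\M$ and the leaves by vectors, contraction along the edges gives a scalar.

\begin{defn}
The three parts left by deleting an inner vertex are its \textbf{branches}. The labels of a branch contract to a vector, called its \textbf{value}.
\end{defn}

A branch has at most $r-1$ leaves. It is either a single leaf, or it consists of a root vertex and two smaller branches. The scalar attached to the tree is the label of any inner vertex applied to the values of its three branches.

Let $f$ be a defining identity of degree $r$, and let $\E$ be the space of $(r+1)$-linear forms on $V$. Evaluating $f$ gives a homogeneous polynomial map
\[
F\colon\M\to\E,\qquad F(\mu)=\langle x_0,f_\mu(x_1,\dots,x_r)\rangle,
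\]
of degree $r-1$. Its $m$-th derivative $D^mF_\mu(\delta_1,\dots,\delta_m)$ is a linear combination of trees in which $m$ inner vertices are labelled by $\delta_1,\dots,\delta_m$ and the others by $\mu$. Taylor's formula holds for $F$ by the assumption on the characteristic.

\subsection{A test set for multilinear forms}

Put
\[
H=\{\mathbf i=(i_0,\dots,i_r)\in[n]^{r+1}\mid i_0i_1\cdots i_r\le n^3\}.
\]
Given bases $u^0,\dots,u^r$ of $V$, one for each leaf, write $u_{\mathbf i}=(u^0_{i_0},\dots,u^r_{i_r})$. We say that a form \textbf{vanishes on $H$} if it vanishes at $u_{\mathbf i}$ for all $\mathbf i\in H$. Vector spaces will be extended to larger fields without change of notation.

\begin{lem}\label{lem:cross}
Let $\E_0\subset\E$ be a subspace of dimension at most $n^3$, defined over a field $K_0\supset\ka$. Suppose that the coordinates of $u^0,\dots,u^r$ are algebraically independent over $K_0$. Then an element of $\E_0$ which vanishes on $H$ is zero.
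\end{lem}

\begin{proof}
Let $\mathrm{ev}_{\mathbf i}\in\E_0^*$ be evaluation at $u_{\mathbf i}$, and order the indices lexicographically. Let $\mathcal D$ be the set of those $\mathbf i$ for which $\mathrm{ev}_{\mathbf i}$ is not a linear combination of earlier functionals. The $\mathrm{ev}_{\mathbf i}$ with $\mathbf i\in\mathcal D$ form a basis of $\E_0^*$, so it suffices to show that $\mathcal D\subset H$.

Let $\mathbf i\notin\mathcal D$ and $i_\ell=a<n$. Let $\tau$ interchange $a$ and $a+1$ in coordinate $\ell$. Interchanging $u^\ell_a$ and $u^\ell_{a+1}$ is a field automorphism over $K_0$. Therefore $\mathrm{ev}_{\tau\mathbf i}$ is a combination of the $\mathrm{ev}_{\tau\mathbf j}$ with $\mathbf j<\mathbf i$. For such $\mathbf j$ we have $\tau\mathbf j<\tau\mathbf i$:
\begin{itemize}
\item if $\mathbf j$ first differs from $\mathbf i$ before coordinate $\ell$, this is clear;
\item if it first differs at $\ell$, then $\tau\mathbf j=\mathbf j$;
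\item otherwise $\tau$ raises coordinate $\ell$ of both $\mathbf i$ and $\mathbf j$ by one.
\end{itemize}
Thus $\tau\mathbf i\notin\mathcal D$. So $\mathcal D$ is closed under decreasing coordinates, and $\mathbf i\in\mathcal D$ implies $i_0\cdots i_r\le|\mathcal D|\le n^3$.
\end{proof}

\begin{defn}
A branch with an index from $[n]$ on each of its leaves is \textbf{light} if the product of these indices is at most $n^{3/2}$.
\end{defn}

Single leaves are light, and so are the smaller branches contained in a light branch. There are at most $N(1+\log N)^{t-1}$ tuples of $t$ positive integers with product at most $N$. Hence the monomials of $f$ have $O(n^{3/2}\log^{d-2}n)$ light branches in all.

\begin{lem}\label{lem:centre}
For every $\mathbf i\in H$ and every monomial there is an inner vertex, called a centre, whose three branches are light.
\end{lem}

\begin{proof}
Start at any inner vertex. If one of its branches is not light, move to the root of that branch, which is again an inner vertex. The part of the tree left behind is light, because the product of all indices is at most $n^3$. So the walk never turns back, and it stops at a centre.
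\end{proof}

\section{Affine spaces of algebras, constructing deformations}\label{sec:affine}

\subsection{Raising the order of vanishing}

Keep $f$, $r$ and $F$ as above. Let $\mu\in\M$ be a $\ka$-point. Let $L\ni\mu$ be an affine subspace of $\M$ defined over a field $K_0\supset\ka$, let $S$ be its direction space, and let $\pi$ be a linear map of $\M$ onto $S$ defined over $K_0$. Choose $z\in\M$ and bases $u^0,\dots,u^r$ whose coordinates are algebraically independent over $K_0$, and put $s=\pi(z)$.

Consider each light branch of a monomial of $f$, with each possible marking of its inner vertices by the two symbols $\mu$ and $s$. Such a marked branch $\beta$ has a value $y_\beta$, obtained by putting $u^\ell_{i_\ell}$ at the leaf $\ell$. The list $y=(y_\beta)$ is the \textbf{record}. It has $O(n^{5/2}\log^{d-2}n)$ scalar entries.

Fix $m$ with $1\le m\le r-1$, and impose two sets of equations on $\nu\in\M$.
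\begin{itemize}
\item[(A)] $\nu(y_{\beta'},y_{\beta''})=y_\beta$ for each marked light branch $\beta$ whose root is marked $\mu$. Here $\beta'$ and $\beta''$ are its two smaller branches, placed in the appropriate slots.
\item[(B)] $D^{m-1}F_\nu(s,\dots,s)$ vanishes on $H$.
\end{itemize}
The equations (A) are linear. If $\nu$ satisfies them, then by induction every marked light branch keeps its recorded value when $\mu$ is replaced by $\nu$. Evaluate each tree in (B) at a centre. It becomes $\nu$ or $s$ applied to three recorded vectors. In this way we rewrite (B), in the presence of (A), as a system of \emph{linear} equations in $\nu$.

The coefficients of the resulting system are polynomials of degree at most $4$ in $y$ and $s$. These polynomials depend only on $f$, $m$ and $n$.

\begin{lem}\label{lem:step}
Suppose that $F(\mu)=0$ and that $D^jF_\mu$ vanishes on $S$ for $1\le j<m$. Let $L'$ be the affine space of those $\nu\in L$ which satisfy {\rm(A)} and {\rm(B)}, and let $S'$ be its direction space. Then $\mu\in L'$, and $D^mF_\mu$ vanishes on $S'$.
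\end{lem}

\begin{proof}
Since $s\in S$, we have $D^{m-1}F_\mu(s,\dots,s)=0$. So $\mu\in L'$. Let $S_0$ be the space of those $\delta\in S$ which satisfy the homogeneous form $\delta(y_{\beta'},y_{\beta''})=0$ of (A). We first observe:
\begin{equation}\label{eq:two}
\parbox{0.85\textwidth}{a tree labelled by $\mu$, $s$ and elements of $S_0$, with at least two inner vertices labelled by elements of $S_0$, vanishes on $H$.}
\end{equation}
Indeed, let $\mathbf i\in H$ and choose a centre. Among the vertices labelled by elements of $S_0$, take one farthest from the centre. It is not the centre, so it is the root of a light branch. The two smaller branches are labelled by $\mu$ and $s$ only, so they have recorded values. Hence this branch has value zero.

Put $\Phi=D^mF_\mu$, and write $s^j$ for $j$ copies of $s$ among its arguments. The space
\[
\E_0=\Phi(s^{m-1},S)
\]
has dimension at most $n^3$ and is defined over $K_0(z)$. So Lemma~\ref{lem:cross} applies to it. For $\delta\in S_0$, expand (B) at $\nu=\mu+\delta$. By \eqref{eq:two}, it says that $\Phi(s^{m-1},\delta)$ vanishes on $H$. Therefore
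\[
S'=\{\delta\in S_0\mid\Phi(s^{m-1},\delta)=0\}.
\]
Consider the following statements, in which $S'$ occurs $j$ times:
\begin{align*}
(\mathrm a_j)&\qquad \Phi(s^{m-j},S',\dots,S')=0, &&1\le j\le m,\\
(\mathrm b_j)&\qquad \Phi(s^{m-j-1},S,S',\dots,S')\subset\E_0, &&0\le j\le m-1.
\end{align*}
We know $(\mathrm a_1)$ and $(\mathrm b_0)$, and we want $(\mathrm a_m)$. Let $1\le j\le m-1$, and assume $(\mathrm a_j)$ and $(\mathrm b_{j-1})$.

Let $\partial$ be the derivation of $K_0(z,u)$ with respect to a coordinate of $z$, applied to tensors coordinatewise. It kills the coefficients of $\Phi$. It preserves $S$, which is defined over $K_0$. As $\partial$ varies, the vectors $\partial s$ span $S$. Take $\delta_1,\dots,\delta_j\in S'$ with coordinates in $K_0(z,u)$; such vectors span $S'$. Differentiating $(\mathrm a_j)$ gives
\[
(m-j)\,\Phi(s^{m-j-1},\partial s,\delta_1,\dots,\delta_j)
=-\sum_{l=1}^j\Phi(s^{m-j},\delta_1,\dots,\partial\delta_l,\dots,\delta_j).
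\]
The right side lies in $\E_0$ by $(\mathrm b_{j-1})$, and $m-j$ is invertible. This proves $(\mathrm b_j)$.

In particular $\Phi(s^{m-j-1},S',\dots,S')\subset\E_0$, where $S'$ now occurs $j+1\ge2$ times. These forms vanish on $H$ by \eqref{eq:two}, so they are zero by Lemma~\ref{lem:cross}. This is $(\mathrm a_{j+1})$.
\end{proof}

\subsection{Families with few parameters}

Let $K$ be an algebraically closed extension of $\ka$ of infinite transcendence degree. Let $W$ be any affine subspace of $\M$ over $\ka$, and put $Z=W\cap\VV_n$.

\begin{lem}\label{lem:family}
There are an integer $P=O(n^{5/2}\log^{d-2}n)$, a subfield $K_1\subset K$ finitely generated over $\ka$, and $n^{O(1)}$ rational maps $\Psi(y,z)$ from $K^P\times\M_K$ to $\M_K$, defined over $K_1$, with the following properties.
\begin{enumerate}
\item The coordinates of each $\Psi$ have a common denominator $Q(y)$. Their numerators and $Q$ have degree $n^{O(1)}$.
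\item If $Q(y)\ne0$, then $z\mapsto\Psi(y,z)$ is an affine projection onto a subspace $L_y$ whose dimension depends only on $\Psi$.
\item For every $\ka$-point $\mu\in Z$ there are $\Psi$ and $y\in K_1^P$ with $Q(y)\neq0$ and $\mu\in L_y\subset Z_K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu\in Z$ and start with $L=W$. For each defining identity in turn, apply Lemma~\ref{lem:step} with $m=1,\dots,r-1$. This takes $O(1)$ steps. By Taylor's formula all the identities vanish on the last space, so it lies in $Z_K$. Let $P$ be the total length of the records. We arrange the choices so that they depend on $\mu$ only through the records and a sequence of ranks.

Reserve in advance a separate batch of indeterminates in $K$ for each step, and one more batch for the end. Let $K_1$ be the field they generate over $\ka$. Suppose that the current space is given by a system $A\nu=b$ of rank $\rho$. Take matrices of new indeterminates, $C$ with $\rho$ rows and $D$ with $\rho$ columns, so that $CAD$ is defined. Then $\det(CAD)\ne0$, the matrices $A$ and $CA$ have the same kernel, and
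\[
\pi=\det(CAD)\,\mathrm{Id}-D\,\mathrm{adj}(CAD)\,CA
\]
maps $\M$ onto this kernel. Use this $\pi$ in the next step, taking $z$ and $u$ from further new indeterminates.

Now fix the sequence of ranks and regard the entries of the records as variables. The same formulas define systems whose coefficients are polynomials in these variables. If the coefficients have degree at most $\Delta$ before a step, they have degree $O(n^3(\Delta+1))$ after it. So the last system $A\nu=b$ has coefficients of degree $n^{O(1)}$. For this system, with $C$ and $D$ from the last batch, put
\[
Q(y)=\det(CAD),\qquad \Psi(y,z)=z-D(CAD)^{-1}C(Az-b).
\]
If $Q(y)\ne0$, this is a projection onto the space $CA\nu=Cb$, of dimension $n^3-\rho$. When $y$ and the ranks come from $\mu$, this space is the one constructed above. Finally, there are $n^{O(1)}$ sequences of ranks.
\end{proof}

\begin{lem}\label{lem:components}
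The variety $Z$ has at most $n^{O(P)}$ irreducible components. Each component $X$ is a union of affine subspaces of dimension at least $\dim X-P$.
\end{lem}

\begin{proof}
Fix $z\in\M_K$ with coordinates algebraically independent over $K_1$. For each $\Psi$, the set
\[
Y_\Psi=\{y\in K^P\mid Q(y)\ne0,\ \Psi(y,z)\in Z_K\}
\]
is open in a set defined by polynomials of degree $n^{O(1)}$. By B\'ezout's inequality it has at most $n^{O(P)}$ components. Each of them is mapped by $\Psi(\cdot,z)$ into some component of $Z_K$.

Given $X$, choose a $\ka$-point $\mu\in X$ lying on no other component, and take $\Psi$ and $y$ as in Lemma~\ref{lem:family}(3). Then $L_y$ is contained in $X_K$ and in no other component. The point $\Psi(y,z)$ is generic in $L_y$ over $K_1$, so it lies on no other component either. A component of $Y_\Psi$ through $y$ is therefore mapped into $X_K$ and into no other component. This proves the first claim.

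There are finitely many maps $\Psi$, so one of them serves a dense set of such points $\mu\in X$. Let $e$ be the dimension of its spaces $L_y$. The image of $\Psi$ has dimension at most $P+e$, and its closure contains $X_K$. Hence $e\ge\dim X-P$.

The set of points lying on an $e$-dimensional affine subspace contained in $X$ is closed, since the directions vary in a Grassmannian. Its formation commutes with extending $\ka$ to $K$. It is dense in $X$, so it equals $X$.
\end{proof}

\section{Linear families of algebras}\label{sec:patterns}

\subsection{Patterns}

\begin{defn}
A \textbf{pattern} $T$ consists of a finite set $I$ of labels and subspaces $T_{ab}^c\subset\ka^2$, for $a,b,c\in I$, such that $T_{ba}^c$ is obtained from $T_{ab}^c$ by interchanging the two coordinates. Each map $\theta\colon[n]\to I$ gives a linear space
\[
\LL(T,\theta)=\{\mu\in\M\mid(c_{ij}^l,c_{ji}^l)\in T_{\theta(i)\theta(j)}^{\theta(l)}\text{ for all }i,j,l\}.
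\]
The pattern is \textbf{admissible} if $\LL(T,\theta)\subset\VV_n$ for all $n$ and $\theta$. It is \textbf{triangular} if $I$ can be totally ordered so that $T_{ab}^c=0$ unless $c>a$ and $c>b$. Its \textbf{density} is
\[
\den(T)=\max\Big\{\tfrac12\sum_{a,b,c}p_ap_bp_c\dim T_{ab}^c\ \Big|\ p_a\ge0,\ \sum_a p_a=1\Big\}.
\]
Let $\gamma(\VV)$ be the supremum of the densities of admissible patterns, and $\gamma_{\nil}(\VV)$ the supremum over triangular admissible patterns.
\end{defn}

If $T$ is triangular, all algebras in $\LL(T,\theta)$ are nilpotent. Choose the values of $\theta$ independently at random according to an optimal $(p_a)$, and count only triples of distinct indices. This shows that for some $\theta$
\begin{equation}\label{eq:lower}
\dim\LL(T,\theta)\ge\den(T)\,n(n-1)(n-2).
\end{equation}

Admissibility is a finite condition. By a \textbf{word} we mean a multilinear \emph{commutative} nonassociative monomial in some of $x_1,\dots,x_d$. Let $\mathcal P_\sigma$ be the span of the ordinary monomials which become the word $\sigma$ modulo commutativity. Each defining identity splits as $f=\sum_\sigma f_\sigma$ with $f_\sigma\in\mathcal P_\sigma$.

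For $\sigma=\sigma'\sigma''$, identify $\mathcal P_\sigma^*$ with $\mathcal P_{\sigma'}^*\otimes\mathcal P_{\sigma''}^*\otimes\ka^2$. Here $\varphi\otimes\psi\otimes(\alpha,\beta)$ takes the values $\alpha\varphi(g)\psi(h)$ on $gh$ and $\beta\varphi(g)\psi(h)$ on $hg$. Define subspaces $A_\sigma(c)\subset\mathcal P_\sigma^*$ by
\begin{equation}\label{eq:rec}
A_{x_i}(c)=\mathcal P_{x_i}^*,\qquad
A_{\sigma'\sigma''}(c)=\sum_{a,b}A_{\sigma'}(a)\otimes A_{\sigma''}(b)\otimes T_{ab}^c .
\end{equation}
A \textbf{labelling} of $\sigma$ assigns a label to every subword, and a vector $(\alpha,\beta)$ of the corresponding space $T_{ab}^c$ to every product $\tau=\tau'\tau''$ in $\sigma$. It gives a functional $\varphi$ on $\mathcal P_\sigma$. The labellings in which $\sigma$ has label $c$ give a spanning set of $A_\sigma(c)$.

A labelling also gives a \textbf{test algebra}. It has one basis vector $e_\tau$ for each subword $\tau$, and its only nonzero products are $e_{\tau'}e_{\tau''}=\alpha e_\tau$ and $e_{\tau''}e_{\tau'}=\beta e_\tau$. In this algebra
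\begin{equation}\label{eq:test}
f(e_{x_1},\dots,e_{x_r})=\varphi(f_\sigma)\,e_\sigma .
\end{equation}

\begin{lem}\label{lem:criterion}
A pattern is admissible if and only if $A_\sigma(c)$ annihilates $f_\sigma$ for every defining identity $f$, every word $\sigma$ in its variables and every label $c$.
\end{lem}

\begin{proof}
Every test algebra belongs to some $\LL(T,\theta)$, so the condition is necessary by \eqref{eq:test}. Conversely, evaluate $f_\sigma$ on basis vectors in an algebra from $\LL(T,\theta)$, and expand every intermediate product in the basis. Each coordinate of the result is a sum of numbers $\varphi(f_\sigma)$, with $\varphi$ coming from labellings.
\end{proof}

\subsection{The largest linear subspaces}

\begin{lem}\label{lem:pattern}
There is a constant $C(d)$ with the following property. For every linear subspace $\LL\subset\VV_n$ there is an admissible pattern $T$ with at most $C(d)$ labels such that
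\[
\dim\LL\le\den(T)\,n^3+O(n^2).
\]
If $\LL\subset\VV_n\cap\U$, the same inequality holds for some triangular admissible pattern, with no bound on the number of labels.
\end{lem}

\begin{proof}
The linear subspaces of $\VV_n$, or of $\VV_n\cap\U$, of a given dimension form a projective variety on which $B$ acts. By Borel's fixed point theorem we may assume that $\LL$ is $B$-stable. For distinct $i,j,l$, the vectors $E_{ij}^l$ and $E_{ji}^l$ span a weight space of the diagonal torus. Put
\[
R_{ij}^l=\{(\alpha,\beta)\mid\alpha E_{ij}^l+\beta E_{ji}^l\in\LL\}.
\]
The other weight spaces have total dimension $O(n^2)$, so
\begin{equation}\label{eq:weights}
\dim\LL\le\tfrac12\sum_{i,j,l\text{ distinct}}\dim R_{ij}^l+O(n^2).
\end{equation}
If $i'<i$ and $i'\ne j,l$, apply the element of $B$ which sends $e_{i'}$ to $e_{i'}+e_i$ and fixes the other basis vectors. This shows that $R_{ij}^l\subset R_{i'j}^l$. In the same way, $R_{ij}^l$ can only grow when we decrease $j$ or increase $l$, provided that the three indices remain distinct.

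Put $q=5d$; we may assume $n\ge q$. For $1\le a\le\lfloor n/q\rfloor$, let block $a$ consist of the indices $q(a-1)+1,\dots,qa$. Take the blocks as labels and define
\[
T_{ab}^c=\bigcap\,\{R_{ij}^l\mid i,j,l\text{ distinct},\ i\le qa,\ j\le qb,\ l>q(c-1)\}.
\]
A word has fewer than $q$ subwords. Given a labelling, we can therefore assign distinct indices to the subwords, each in the block prescribed by its label. The test algebra, extended by zero products, then lies in $\LL$. By \eqref{eq:test} and Lemma~\ref{lem:criterion}, $T$ is admissible. If $\LL\subset\U$, then $T$ is triangular.

Let $i,j,l$ be distinct indices in the blocks $a+2$, $b+2$, $c-2$, where $a,b,c$ are labels. We claim that $R_{ij}^l\subset T_{ab}^c$. Let $(i',j',l')$ be a triple occurring in the definition of $T_{ab}^c$. Choose distinct $i'',j'',l''$ in the blocks $a+1$, $b+1$, $c-1$, avoiding the six indices already named. Pass from $(i,j,l)$ to $(i'',j'',l'')$ and then to $(i',j',l')$, changing one index at a time. The space $R$ can only grow along the way, which proves the claim.

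The claim covers all but $O(n^2)$ triples in \eqref{eq:weights}. Hence
\[
\dim\LL\le\tfrac12q^3\sum_{a,b,c}\dim T_{ab}^c+O(n^2)\le\den(T)\,n^3+O(n^2).
\]

It remains to reduce the number of labels. The space $T_{ab}^c$ increases with $c$, so every $A_\sigma(c)$ increases with $c$. Call two labels equivalent if they have the same space $A_\sigma$ for every $\sigma$. There are at most $C(d)=1+\sum_\sigma\dim\mathcal P_\sigma$ classes. Define a pattern $T'$ on the classes by summing the spaces $T_{ab}^c$ over all representatives. By induction on $\sigma$, formula \eqref{eq:rec} gives the same spaces $A_\sigma$ for $T'$ as for $T$. So $T'$ is admissible, and clearly $\den(T')\ge\den(T)$.
\end{proof}

\begin{cor}\label{cor:algebraic}
The supremum $\gamma(\VV)$ is attained by a pattern with at most $C(d)$ labels. It is an algebraic number, and for each $d$ it takes only finitely many values.
\end{cor}

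\begin{proof}
The density depends only on the array $(\dim T_{ab}^c)$, so patterns with at most $C(d)$ labels have finitely many densities. Each is the maximum of a rational polynomial on a simplex, hence algebraic. For any admissible $T$, apply Lemma~\ref{lem:pattern} to the spaces in \eqref{eq:lower} and let $n\to\infty$.
\end{proof}

\subsection{Examples}

\begin{example}[\it Commutative and anticommutative algebras]\label{ex:comm}
Here each $T_{ab}^c$ is zero or the line spanned by $(1,1)$, respectively $(1,-1)$. Reduce the identities modulo commutativity or anticommutativity. By Lemma~\ref{lem:criterion}, a pattern is admissible exactly when no word that survives in an identity has a labelling by nonzero vectors. So $\gamma$ depends only on the shapes of these words.

Define the height of a label $c$ as the largest depth of a bracketed product with such a labelling, $c$ being the label of the whole product. Let $p_h$ be the total weight of the labels of height $h$. If the heights are finite and $T_{ab}^c\ne0$, then $c$ is higher than $a$ and $b$.
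\begin{itemize}
\item For Lie and commutative associative algebras the shape $(xy)z$ is excluded. The heights are $0$ and $1$, and the density is at most $\max\frac12p_0^2p_1=\frac2{27}$.
\item Binary Lie algebras are the anticommutative algebras with $((xy)x)y=((xy)y)x$. Only the shape $((xy)z)t$ is excluded, so the heights are $0$, $1$, $2$. The bound is the maximum of $\frac12\big(p_0^2p_1+(p_0+p_1)^2p_2\big)$. It equals $\frac{54}{529}$, and is reached at $(\frac{12}{23},\frac6{23},\frac5{23})$.
\item For Jordan and Malcev algebras both $((xy)z)t$ and $(xy)(zt)$ are excluded. Now one factor of every product has height $0$. The bound is the maximum of $\frac12p_0^2(p_1+p_2)+p_0p_1p_2$. It equals $\frac1{6\sqrt3}$, and is reached at $p_0=1/\sqrt3$, $p_1=p_2$.
\end{itemize}
In each case the heights themselves form a triangular admissible pattern attaining the bound.
\end{example}

\begin{example}[\it Associative and Leibniz algebras]
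In the associative identity and in the Leibniz identity $(xy)z=(xz)y+x(yz)$, each nonzero $f_\sigma$ is a single monomial, and both bracketings occur. So a pattern is admissible exactly when no label is both an upper and a lower index of nonzero spaces $T_{ab}^c$. The largest density is $\max p^2(1-p)=\frac4{27}$.
\end{example}

Table~\ref{tab} collects these values. For Lie, associative, commutative associative and Jordan algebras they agree with \cite{Neretin,KS}.

\begin{table}[ht]
\centering
\caption{Leading coefficient of the dimension.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|}
\hline
Class of algebras & $\gamma=\gamma_{\nil}$\\ \hline
Lie, commutative associative & $2/27$\\ \hline
Jordan, Malcev & $1/(6\sqrt3)$\\ \hline
binary Lie & $54/529$\\ \hline
associative, Leibniz & $4/27$\\ \hline
\end{tabular}
\end{table}

\section{The algebraic varieties $\VV_n$ and $\VN_n$}\label{sec:main}

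\begin{thm}\label{thm:main}
Let $\VV$ be a nonzero variety of algebras defined by identities of degree at most $d$, where $d\ge2$, over an algebraically closed field of characteristic $0$ or larger than $d$. Then the following hold, with implied constants depending only on $d$.
\begin{enumerate}
\item Every irreducible component $X$ of $\VV_n$ or of $\VN_n$ is a union of linear subspaces of dimension at least $\dim X-O(n^{5/2}\log^{d-2}n)$.
\item Each of $\VV_n$ and $\VN_n$ has at most $\exp(O(n^{5/2}\log^{d-1}n))$ irreducible components.
\item The dimensions are
\begin{align*}
\dim\VV_n&=\gamma(\VV)\,n^3+O(n^{5/2}\log^{d-2}n),\\
\dim\VN_n&=\gamma_{\nil}(\VV)\,n^3+O(n^{5/2}\log^{d-2}n).
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:components} with $W=\M$ and with $W=\U$. In both cases $Z$ is a cone, so its components are cones. A closed cone containing an affine subspace contains its linear span. This proves (1) and (2) for $\VV_n$ and for $\VV_n\cap\U$.

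Each component $X$ of $\VV_n\cap\U$ is stable under the connected group $B$. Since $G/B$ is complete, $G\cdot X$ is closed. It is irreducible, of dimension at most $\dim X+n^2$. The components of $\VN_n$ are among these sets, which gives (1) and (2) for $\VN_n$.

Thus $\dim\VV_n$ exceeds the largest dimension of a linear subspace of $\VV_n$ by $O(n^{5/2}\log^{d-2}n)$ at most. The same holds for $\dim\VN_n$ and linear subspaces of $\VV_n\cap\U$. Lemma~\ref{lem:pattern} now gives the upper bounds in (3), and \eqref{eq:lower} gives the lower bounds.
\end{proof}

\begin{cor}
Let $\VV$ be defined over a finite field $\FF$ of characteristic larger than $d$, by multilinear identities of degrees between $2$ and $d$. There is a finite extension $\FF'$ of $\FF$ such that, for every finite field $\FF_q\supset\FF'$, the number of isomorphism classes of $n$-dimensional $\FF_q$-algebras in $\VV$ is
\[
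q^{\gamma(\VV)n^3+O(n^{5/2}\log^{d-1}n)}.
\]
For commutative or anticommutative algebras one can take $\FF'=\FF$.
\end{cor}

\begin{proof}
Let $\ka=\overline{\FF}$, and let $W$ be a general affine subspace of codimension $j$. Each $j$-dimensional component $X$ of $\VV_n$ contributes $\deg X$ isolated points to $W\cap\VV_n$. By Lemma~\ref{lem:components}, the sum of the degrees of all components is therefore at most $n^{O(P)}$. An irreducible affine variety $X$ has at most $\deg X\cdot q^{\dim X}$ points with coordinates in $\FF_q$ \cite{LR}. With Theorem~\ref{thm:main}(3), this gives the upper bound.

For the lower bound, let $\FF'$ be a field of definition of the pattern in Corollary~\ref{cor:algebraic}. Use \eqref{eq:lower}, and note that an isomorphism class contains at most $q^{n^2}$ multiplications. The patterns of Example~\ref{ex:comm} are defined over the prime field.
\end{proof}

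\section{The algebraic variety $\Jor_n$}\label{sec:jordan}

In this section the characteristic is not $2$ or $3$. We construct many Jordan algebras lying on different components. The idea is to force a large number of independent equations $xy=0$ on all nearby algebras.

\subsection{Systems of idempotents}

Fix $m\le n$. Let $\Fr$ be the variety of tuples $(\J,\varepsilon_1,\dots,\varepsilon_m)$, where $\J\in\Jor_n$ and the $\varepsilon_i$ are orthogonal idempotents of $\J$. For $i\ne j$ put
\[
\J_{ij}=\{x\in\J\mid\varepsilon_ix=\varepsilon_jx=\tfrac12x\}.
\]
This is the image of the projection $x\mapsto4\varepsilon_i(\varepsilon_jx)$, so these Peirce spaces form vector bundles on $\Fr$. For distinct $i,j,l,h$ one has $\J_{ij}\J_{jl}\subset\J_{il}$ and
\begin{equation}\label{eq:peirce}
(xy)z=x(yz),\qquad x\in\J_{ij},\ y\in\J_{jl},\ z\in\J_{lh};
\end{equation}
see \cite[Chapter III]{Jacobson}.

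\begin{lem}\label{lem:frames}
The number of components of $\Fr$ is at most $2^{n^2}$ times the number of components of $\Jor_n$.
\end{lem}

\begin{proof}
Orthogonal idempotents of a Jordan algebra lift modulo a nilpotent ideal. Indeed, lift the first one inside the associative subalgebra generated by a preimage, and continue in its Peirce $0$-component. So the projection $\Fr\to\Jor_n$, with $\Fr$ given the scheme structure defined by its equations, is smooth. Every component of $\Fr$ therefore dominates a component of $\Jor_n$. A fibre is defined by quadrics in at most $n^2$ variables, so it has at most $2^{n^2}$ components. Apply this to the generic fibres.
\end{proof}

\subsection{A family of algebras}

Fix $0<\eta<1$. By Behrend's theorem \cite{Behrend} there are an odd $q\ge3$ and a set $\Sigma\subset\mathbb Z/q$ with $|\Sigma|\ge q^{1-\eta}$, in which $s+s'=2s''$ holds only for $s=s'=s''$. Implied constants may now depend on $q$. Let $c$ be a large integer, and put
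\[
\Gamma=(\mathbb Z/q)^c,\qquad w=\lfloor q^{c/2}\rfloor,\qquad I_1=I_3=\Gamma,\qquad I_2=\Gamma\times\{0,\dots,c\}.
\]
We consider $I_1\times I_2$ matrices $X$ and $I_2\times I_3$ matrices $Y$. The following positions are \textbf{allowed}, where $1\le t\le c$:
\[
\begin{array}{lll}
\text{in }X: & (a,(g,0))\ \text{ if } g-a\in\Sigma^c,\qquad & (a,(g,t))\ \text{ if } g_t=a_t;\\[2pt]
\text{in }Y: & ((g,0),b)\ \text{ if } b-g\in\Sigma^c, & ((g,t),b)\ \text{ if } b_t-g_t\notin2\Sigma.
\end{array}
\]
A matrix is allowed if it vanishes in all other positions. For $a\in\Gamma$ and $s\in\Sigma^c$, let $x_{a,s}$ be the entry of $X$ at $(a,(a+s,0))$, and let $y_{a,s}$ be the entry of $Y$ at $((a+s,0),a+2s)$. The only middle index joining $a$ to $a+2s$ through two allowed positions is $(a+s,0)$. So allowed matrices satisfy
\begin{equation}\label{eq:xy}
(XY)_{a,a+2s}=x_{a,s}\,y_{a,s}.
\end{equation}

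Conversely, any scalars with $x_{a,s}y_{a,s}=0$ for all $a,s$ come from allowed matrices with $XY=0$. First enter these scalars. Then put $1$ in the positions $(a,(a,t))$ of $X$, for $t\ge1$. For each pair $(a,b)$ with $b-a\notin2\Sigma^c$, choose $t$ with $b_t-a_t\notin2\Sigma$, and use the entry of $Y$ at $((a,t),b)$ to cancel $(XY)_{a,b}$. All other entries are zero.

Call a subset of $I_1$ or $I_3$ \textbf{basic} if it has the form $\{g\mid g_t=\beta\}$. Call a subset of $I_2$ basic if it has the form $\{(g,t')\mid g_t=\beta\}$ with $t'$ fixed. Basic sets separate points. Every position that is not allowed lies in a product of two basic sets which contains no allowed position.

Let $\mathcal F_j$ consist of $I_j$ and all sets $R\cap R'$, where each of $R,R'$ is a basic subset of $I_j$ or the complement of one. Let $\Pi$ be the set of triples $p=(p_1,p_2,p_3)\in\mathcal F_1\times\mathcal F_2\times\mathcal F_3$ such that
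\[
X\ka^{p_2}\subset\ka^{p_1}\quad\text{and}\quad Y\ka^{p_3}\subset\ka^{p_2}\qquad\text{for all allowed }X,Y.
\]
Order $\Pi$ by inclusion in each coordinate. It has $c^{O(1)}$ elements, and its largest element is $\top=(I_1,I_2,I_3)$.

Let $\mathcal K=[w]\times\Gamma\times\Sigma^c$. For $\omega\in\{0,1\}^{\mathcal K}$ and $h\in[w]$, choose allowed matrices $X_h,Y_h$ with $X_hY_h=0$ and with entries
\[
x_{a,s}=1-\omega(h,a,s),\qquad y_{a,s}=\omega(h,a,s).
\]
We now define an associative algebra $\Lambda_\omega$.

Let $\Lambda'$ have orthogonal idempotents indexed by the vertices $\alpha_1,\dots,\alpha_w,1,2,3$, and further generators
\[
f_h\in\Lambda'_{\alpha_h1},\qquad u_h\in\Lambda'_{12},\qquad v_h\in\Lambda'_{23}\qquad(h\in[w]).
\]
Its relations are $f_hu_l=0$ for $h\ne l$, and $u_hv_h=0$. Let $\Lambda''$ be the incidence algebra of $\Pi$, so that $\Lambda''_{pp'}=\ka$ for $p\le p'$.

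Form a $\Lambda'$-$\Lambda''$-bimodule whose $(j,p)$-component is $\ka^{p_j}$ for $j=1,2,3$, and whose $(\alpha_h,p)$-components are zero. The elements $u_h$ and $v_h$ act on the left by $X_h$ and $Y_h$. The algebra $\Lambda''$ acts on the right by the inclusions $\ka^{p_j}\subset\ka^{p'_j}$. Let $\Lambda_\omega$ be the corresponding triangular matrix algebra.

Its dimension does not depend on $\omega$ and is at most $c^{O(1)}q^c$. Given a large $n$, take the largest $c$ for which this dimension is at most $n$; then $q^c=n^{1-o(1)}$. Add copies of $\ka$, as isolated vertices, to reach dimension $n$. Let $\J_\omega$ be the resulting Jordan algebra, with product $\frac12(xy+yx)$. Together with its vertex idempotents it is a point of $\Fr$, where $m$ is the number of vertices.

\begin{lem}\label{lem:separate}
No two of the points $\J_\omega$ lie on the same component of $\Fr$.
\end{lem}

\begin{proof}
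We impose, one after another, open conditions on $\Fr$ which hold at every $\J_\omega$. The first is that all Peirce spaces have the same dimensions as in the algebras $\J_\omega$.

\emph{Subspaces.} Put $V_j=V_j(\top)=\J_{j\top}$ for $j=1,2,3$, and $V_j(p)=\J_{jp}\J_{p\top}$ for $p<\top$. Require that $\dim V_j(p)=|p_j|$, which is the largest possible value, and that $\J_{pp'}\J_{p'\top}\ne0$ for $p<p'<\top$. By \eqref{eq:peirce}, $p\le p'$ implies $V_j(p)\subset V_j(p')$. For $p\in\Pi$ the following relations hold in $\Pi$:
\[
(p_1,\varnothing,\varnothing)\le p,\qquad
p\le(I_1,p_2,p_3)\ge(I_1,p_2,\varnothing),\qquad
p\le(I_1,I_2,p_3).
\]
Comparing dimensions, we see that $V_j(p)$ depends only on $p_j$. We obtain subspaces $V_j(R)$, for $R\in\mathcal F_j$, which increase with $R$.

\emph{Coordinates.} Write $\bar R$ for the complement of $R$. For all basic $R,R'\subset I_j$, require $V_j$ to be the direct sum of the four subspaces attached to
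\[
R\cap R',\qquad R\cap\bar R',\qquad \bar R\cap R',\qquad \bar R\cap\bar R'.
\]
Then the projections $\pi_R$ onto $V_j(R)$ along $V_j(\bar R)$ are defined and commute. For $i\in I_j$ put
\[
\pi_i=\prod_{R\ni i}\pi_R\prod_{R\not\ni i}(1-\pi_R),
\]
where $R$ runs over the basic sets, and require that $\pi_i\ne0$. These are $|I_j|=\dim V_j$ nonzero orthogonal projections. So they split $V_j$ into lines, and $\pi_R=\sum_{i\in R}\pi_i$. Choose a basis vector in each line.

Multiplication by $u\in\J_{12}$ is now a matrix $X_u\colon V_2\to V_1$, and multiplication by $v\in\J_{23}$ is a matrix $Y_v\colon V_3\to V_2$. By \eqref{eq:peirce}, we have $X_uV_2(p)\subset V_1(p)$ and $Y_vV_3(p)\subset V_2(p)$. If a product $R\times R'$ of basic sets contains no allowed position of $X$, then $(\bar R,R',\varnothing)\in\Pi$, so $X_u$ vanishes on $R\times R'$. For $Y$, use $(I_1,\bar R,R')\in\Pi$. Hence all $X_u$ and $Y_v$ are allowed.

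\emph{Zero products.} Require that the maps given by multiplication
\[
\J_{12}\to\bigoplus_h\Hom(\J_{\alpha_h1},\J_{\alpha_h2}),\qquad
\J_{13}\to\bigoplus_h\Hom(\J_{\alpha_h1},\J_{\alpha_h3})
\]
be bijective, and that each map $\J_{23}\to\Hom(\J_{\alpha_h2},\J_{\alpha_h3})$ be surjective. Then
\[
U_h=\{u\in\J_{12}\mid\J_{\alpha_l1}u=0\text{ for }l\ne h\},\qquad
U'_h=\{v\in\J_{23}\mid\J_{\alpha_h2}v=0\}
\]
are lines. Let $u$ and $v$ span them. For every $l$ we have $\J_{\alpha_l1}(uv)=(\J_{\alpha_l1}u)v=0$. Hence $uv=0$, and $X_uY_v=0$ by \eqref{eq:peirce}. By \eqref{eq:xy}, the entries of $X_u$ and $Y_v$ satisfy $x_{a,s}y_{a,s}=0$.

Let $\Omega\subset\Fr$ be the open set defined by all these requirements. The lines constructed above form line bundles on $\Omega$. So for each $(h,a,s)\in\mathcal K$, the conditions $x_{a,s}\ne0$ and $y_{a,s}\ne0$ define two open subsets of $\Omega$, and these are disjoint. At $\J_\omega$ we have $U_h=\ka u_h$ and $U'_h=\ka v_h$. Thus $\J_\omega$ lies in the first set if $\omega(h,a,s)=0$, and in the second if $\omega(h,a,s)=1$. An irreducible set cannot meet two disjoint open sets.
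\end{proof}

By Lemmas~\ref{lem:frames} and~\ref{lem:separate}, $\Jor_n$ has at least $2^{|\mathcal K|-n^2}$ components, where
\[
|\mathcal K|=w\,q^c\,|\Sigma|^c\ge n^{5/2-\eta-o(1)}.
\]
The number $\eta>0$ was arbitrary. Combining this with Theorem~\ref{thm:main} for $d=4$ and with Table~\ref{tab}, we obtain the following result.

\begin{thm}\label{thm:jordan}
Over an algebraically closed field of characteristic different from $2$ and $3$, the variety $\Jor_n$ has
\[
\exp\big(n^{5/2+o(1)}\big)
\]
irreducible components. Each of $\Jor_n$ and $\JorN_n$ has at most $\exp(O(n^{5/2}\log^3n))$ components and has dimension $\frac{1}{6\sqrt3}n^3+O(n^{5/2}\log^2n)$. Every component of either variety is a union of linear subspaces whose codimension in it is $O(n^{5/2}\log^2n)$.
\end{thm}

\begin{thebibliography}{99}\small

\bibitem{AFGS} M.~Agrawal, M.~Forbes, S.~Ghosh, N.~Saxena, Small hitting-sets for tiny arithmetic circuits or: How to turn bad designs into good, arXiv:1702.07180.

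\bibitem{BS} D.~Bayer, M.~Stillman, A theorem on refining division orders by the reverse lexicographic order, Duke Math. J. 55 (1987) 321--328.

\bibitem{Behrend} F.\,A.~Behrend, On sets of integers which contain no three terms in arithmetical progression, Proc. Nat. Acad. Sci. USA 32 (1946) 331--332.

\bibitem{BM} S.\,R.~Blackburn, K.\,R.~McLean, The enumeration of finite rings, J. London Math. Soc. 106 (2022).

\bibitem{BNV} S.\,R.~Blackburn, P.\,M.~Neumann, G.~Venkataraman, Enumeration of Finite Groups, Cambridge University Press, 2007.

\bibitem{BKPSV} V.~Bovdi, I.~Kaygorodov, Yu.~Popov, A.~Saydaliyev, Yu.~Volkov, Degenerations of Jordan algebras, arXiv:2610.31179.

\bibitem{DKK} J.~Draisma, H.~Kraft, J.~Kuttler, Nilpotent subspaces of maximal dimension in semi-simple Lie algebras, Compos. Math. 142 (2006) 464--476.

\bibitem{Flanders} H.~Flanders, On spaces of linear transformations with bounded rank, J. London Math. Soc. 37 (1962) 10--16.

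\bibitem{Flanigan} F.\,J.~Flanigan, Algebraic geography: varieties of structure constants, Pacific J. Math. 27 (1968) 71--79.

\bibitem{Heintz} J.~Heintz, Definability and fast quantifier elimination in algebraically closed fields, Theoret. Comput. Sci. 24 (1983) 239--277.

\bibitem{Higman} G.~Higman, Enumerating $p$-groups. I: Inequalities, Proc. London Math. Soc. 10 (1960) 24--30.

\bibitem{Jacobson} N.~Jacobson, Structure and Representations of Jordan Algebras, Amer. Math. Soc., 1968.

\bibitem{KM4} I.~Kashuba, M.\,E.~Martin, Deformations of Jordan algebras of dimension four, J. Algebra 399 (2014) 277--289.

\bibitem{KM5} I.~Kashuba, M.\,E.~Martin, Geometric classification of nilpotent Jordan algebras of dimension five, J. Pure Appl. Algebra 222 (2018); arXiv:1609.05594.

\bibitem{KS} I.~Kashuba, I.~Shestakov, An estimate of the dimension of the varieties of alternative and Jordan algebras, Contemp. Math. 499 (2009).

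\bibitem{survey} I.~Kaygorodov, M.~Khrypchenko, P.~P\'aez-Guill\'an, The geometric classification of non-associative algebras: a survey, Commun. Math. 32 (2024), no.~2; arXiv:2410.10825.

\bibitem{LR} G.~Lachaud, R.~Rolland, On the number of points of algebraic sets over finite fields, J. Pure Appl. Algebra 219 (2015) 5117--5136.

\bibitem{LVZ} A.~Leykin, J.~Verschelde, A.~Zhao, Newton's method with deflation for isolated singularities of polynomial systems, Theoret. Comput. Sci. 359 (2006) 111--122.

\bibitem{LQ} Y.~Li, Y.~Qiao, From almost tight $p$-group enumeration to $2$-group domination among finite groups, arXiv:2610.14509.

\bibitem{Mazzola} G.~Mazzola, The algebraic and geometric classification of associative algebras of dimension five, Manuscripta Math. 27 (1979) 81--101.

\bibitem{Neretin} Yu.\,A.~Neretin, An estimate for the number of parameters defining an $n$-dimensional algebra, Izv. Akad. Nauk SSSR Ser. Mat. 51 (1987) 306--318.

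\bibitem{NT} J.~Ne\v set\v ril, C.~Tardif, Duality theorems for finite structures (characterising gaps and good characterisations), J. Combin. Theory Ser. B 80 (2000) 80--97.

\bibitem{Poonen} B.~Poonen, The moduli space of commutative algebras of finite rank, J. Eur. Math. Soc. 10 (2008) 817--836.

\bibitem{RS} I.\,Z.~Ruzsa, E.~Szemer\'edi, Triple systems with no six points carrying three triangles, Colloq. Math. Soc. J\'anos Bolyai 18 (1978) 939--945.

\bibitem{Sims} C.\,C.~Sims, Enumerating $p$-groups, Proc. London Math. Soc. 15 (1965) 151--166.

\end{thebibliography}

\end{document}
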